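\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\NN{{\mathbb N}}
\newcommand\LG{{\rm L}^2(G)}
\newcommand\CC{{\mathcal C}}
\newcommand\HH{{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Admissible vectors via Baire's theorem]{Admissible vectors for the
regular representation via Baire's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Continuous wavelet transforms, admissible vectors, regular
representation, nonunimodular groups, Baire category}

\begin{abstract}
 A theorem of F\"uhr states that the left regular representation of a second
 countable nonunimodular group $G$ has an admissible vector, provided that
 it is of type I. His proof rests on the Plancherel theory of Duflo and
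 Moore. We give a short proof that takes place entirely in $\LG$. It uses a
 translated approximate identity, one Hilbert space identity, and Baire's
 theorem. The type I assumption is not needed, and admissible vectors turn
 out to be generic among the vectors whose coefficient operator is a
 contraction.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the existence of continuous wavelet transforms
for reducible group representations. Let $\pi$ be a unitary representation
of a locally compact group $G$ on $\HH_\pi$. Each $\eta\in\HH_\pi$ has a
{\bf coefficient operator} $V_\eta$, given by
\[
 V_\eta\phi(x)=\langle\phi,\pi(x)\eta\rangle
 \qquad(\phi\in\HH_\pi,\ x\in G).
\]
One calls $\eta$ {\bf admissible} if $V_\eta$ maps $\HH_\pi$ isometrically
into $\LG$. In that case $V_\eta$ embeds $\pi$ in the left regular
representation $\lambda_G$, and one may ask which subrepresentations of
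$\lambda_G$ arise in this way.

All irreducible ones do \cite{DuMo,GrMoPa}. F\"uhr proved that for a second
countable nonunimodular group with $\lambda_G$ of type I, even $\lambda_G$
itself has an admissible vector \cite[Theorem 0.2]{Fu1}. He constructs the
Plancherel transform of this vector. The construction needs the
nonunimodular Plancherel theorem of \cite{DuMo}, a pointwise inversion
formula, a Mackey analysis of $G$ over the kernel of its modular function,
and measurable choices of bases in the resulting fibres. The monograph
\cite{Fu3} treats the result in the same framework, and it is remarked in
\cite{AlFuKr} that no construction avoiding the Plancherel transform was
available.

Beyond type I, admissibility has been characterized by traces for
unimodular groups \cite{Fu2}, and by Hilbert algebras and weights for general
groups \cite{GoWi,Go}. We know of no earlier proof of F\"uhr's existence
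theorem that dispenses with Plancherel theory or with the type I hypothesis.

The proof given here dispenses with both. Its model is a familiar way of
pushing a contraction towards an isometry.

\begin{ex}
\label{toy}
 Let $T$ be a contraction on $\ell^2(\NN)$, let $D=(I-T^*T)^{1/2}$, and let
 $W_n$ be the forward shift by $n$ places. Put
 \[ T_n=T+W_n(D-W_n^*T). \]
 The sequence $T_nf$ consists of the first $n$ entries of $Tf$, followed by
 the entries of $Df$. Since $\|Tf\|^2+\|Df\|^2=\|f\|^2$, the operators $T_n$
 are contractions and $\|T_nf\|\to\|f\|$ for all $f$.
\end{ex}

On a nonunimodular group, the shifts $W_n$ can be replaced by coefficient
operators of very short vectors. If $T=V_g$, then $T_n$ is the coefficient
operator of a vector close to $g$, and a category argument finishes the
proof. To state the result, take $\pi=\lambda_G$ and let
\[
 \CC=\{g\in\LG:\ \|V_gf\|\le\|f\|\ \mbox{ for all } f\in\LG\},
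\]
with the metric induced by the norm of $\LG$. Note that $0\in\CC$.

\begin{thm}
\label{main}
 Let $G$ be a second countable, nonunimodular locally compact group. Then
 $\lambda_G$ has an admissible vector. In fact, the admissible vectors form
 a dense $G_\delta$ subset of $\CC$.
\end{thm}

As in \cite{Fu1}, this answers the question for all representations of $G$.

\begin{cor}
\label{subrep}
 For $G$ as in Theorem \ref{main}, the representations with an admissible
 vector are, up to equivalence, exactly the subrepresentations of
 $\lambda_G$.
\end{cor}

\begin{proof}
 Necessity was noted above. Let $P$ be the orthogonal projection onto a
 closed left invariant subspace $\HH$, and let $g$ be admissible for
 $\lambda_G$. For $f\in\HH$ we have
 $\langle f,\lambda_G(x)Pg\rangle=\langle f,\lambda_G(x)g\rangle$, so $Pg$
 is admissible for $\HH$.
\end{proof}

The converse to Theorem \ref{main} is \cite[Proposition 0.4]{Fu1}. We
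include a proof. Together, the two results say that the regular
representation of a nondiscrete second countable group has an admissible
vector if and only if the group is nonunimodular.

\begin{prop}
\label{converse}
 The regular representation of a nondiscrete unimodular group has no
 admissible vector.
\end{prop}

\begin{proof}
 Suppose that $g$ is admissible. Let $\mu$ be Haar measure, $U$ a compact
 neighbourhood of the identity $e$, and $u=\mu(U)^{-1}{\bf 1}_U$. The function
 $V_ug$ is an average of right translates of $g$, so $\|V_ug\|\le\|g\|$. Also
 $V_gu(x)=\overline{V_ug(x^{-1})}$, and inversion preserves $\mu$. Hence
 \[ \mu(U)^{-1/2}=\|u\|=\|V_gu\|=\|V_ug\|\le\|g\|. \]
 By outer regularity $\mu(\{e\})\ge\|g\|^{-2}>0$. So compact sets are
 finite, and the group is discrete.
\end{proof}

Our conventions are as follows. The group $G$ is locally compact and second
countable, so that $\LG$ is separable. Integrals over $G$ refer to a left
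Haar measure $\mu$, and the modular function $\Delta$ is defined by
$\mu(Ey)=\Delta(y)\mu(E)$. The regular representations
\[
 \lambda_G(y)f(x)=f(y^{-1}x),\qquad \rho_G(y)f(x)=\Delta(y)^{1/2}f(xy)
\]
are unitary and strongly continuous. For a function, $\|\cdot\|$ is the
${\rm L}^2$-norm, with the value $\infty$ allowed; for an operator it is the
operator norm. From now on $V_g$ always refers to $\lambda_G$.

\section{Coefficient Operators}

For $f,g\in\LG$, the function $V_gf$ is continuous and satisfies
\begin{equation}
\label{coeff}
 V_gf(x)=\int_G f(xy)\overline{g(y)}\,dy,\qquad |V_gf(x)|\le\|f\|\,\|g\|.
\end{equation}
The map $g\mapsto V_g$ is additive, and each $V_g$ commutes with left
translations. We need two more general facts.

\begin{lemma}
\label{basic}
 \begin{enumerate}
 \item[(i)] If a bounded operator $B$ on $\LG$ commutes with $\lambda_G$,
 then $V_{B^*g}=V_gB$ for all $g\in\LG$.
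 \item[(ii)] For $f\in\LG$ and $c\ge0$, the set $\{g:\|V_gf\|\le c\}$ is
 closed in $\LG$. In particular, $\CC$ is closed.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (i) The adjoint $B^*$ also commutes with $\lambda_G$, so
 $\langle f,\lambda_G(x)B^*g\rangle=\langle Bf,\lambda_G(x)g\rangle$.

 (ii) If $g_n\to g$ in $\LG$, then $V_{g_n}f\to V_gf$ pointwise, and Fatou's
 lemma gives $\|V_gf\|\le\liminf\|V_{g_n}f\|$.
\end{proof}

The next lemma supplies the substitute for the shifts of Example \ref{toy}.
It is the only step in the proof of Theorem \ref{main} that uses
nonunimodularity.

\begin{lemma}
\label{short}
 Let $G$ be nonunimodular. There are $w_n\in\CC$ with $\|w_n\|\to0$, such
 that the contractions $W_n=V_{w_n}$ satisfy
 \[
  \|W_nf\|\to\|f\| \quad\mbox{and}\quad \|W_n^*f\|\to0
  \qquad\mbox{for all } f\in\LG.
 \]
\end{lemma}

\begin{proof}
 Let $(U_n)$ be a decreasing base of compact neighbourhoods of $e$. For
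 elements $a_n\in G$, put $w_n=\mu(U_n)^{-1}\Delta^{1/2}\,{\bf 1}_{a_nU_n}$.
 Then
 \[ \|w_n\|^2=\Delta(a_n)\,\mu(U_n)^{-2}\int_{U_n}\Delta(y)\,dy. \]
 Being a nontrivial homomorphism, $\Delta$ takes arbitrarily small values,
 so we can choose the $a_n$ such that $\|w_n\|\to0$. By (\ref{coeff}),
 \[
  W_nf=\rho_G(a_n)\Big(\frac1{\mu(U_n)}\int_{U_n}\rho_G(y)f\,dy\Big).
 \]
 The average in parentheses has norm at most $\|f\|$, and it converges to
 $f$ by strong continuity. As $\rho_G(a_n)$ is unitary, $w_n\in\CC$ and
 $\|W_nf\|\to\|f\|$.

 For $f\in C_c(G)$ and $h\in\LG$, the bound in (\ref{coeff}) gives
 $|\langle W_nh,f\rangle|\le\|h\|\,\|w_n\|\,\|f\|_1$. Thus
 $\|W_n^*f\|\le\|w_n\|\,\|f\|_1\to0$. This convergence extends to all
 $f\in\LG$, because $C_c(G)$ is dense and $\|W_n^*\|\le1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G$ be nonunimodular, and take $w_n$ and $W_n$ from Lemma \ref{short}.
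We first carry out the perturbation of Example \ref{toy} inside $\CC$.

\begin{lemma}
\label{perturb}
 Every $g\in\CC$ is the limit of a sequence $g_n\in\CC$ such that
 $\|V_{g_n}f\|\to\|f\|$ for all $f\in\LG$.
\end{lemma}

\begin{proof}
 Put
 \[ T=V_g,\qquad D=(I-T^*T)^{1/2},\qquad B_n=D-W_n^*T. \]
 These operators commute with $\lambda_G$, and $\|B_n\|\le2$. Define
 \[ g_n=g+B_n^*w_n. \]
 Then $\|g_n-g\|\le2\|w_n\|\to0$, and $V_{g_n}=T+W_nB_n$ by Lemma
 \ref{basic}(i). Let $f\in\LG$. Expanding
 $\|f\|^2=\|Tf\|^2+\|W_n^*Tf+B_nf\|^2$ and $\|Tf+W_nB_nf\|^2$, we get
 \begin{align*}
  \|f\|^2&=\|Tf\|^2+2\,{\rm Re}\,\langle W_n^*Tf,B_nf\rangle
            +\|B_nf\|^2+\|W_n^*Tf\|^2,\\
  \|V_{g_n}f\|^2&=\|Tf\|^2+2\,{\rm Re}\,\langle W_n^*Tf,B_nf\rangle
            +\|W_nB_nf\|^2.
 \end{align*}
 Therefore
 \begin{equation}
 \label{key}
  \|f\|^2-\|V_{g_n}f\|^2=\|W_n^*Tf\|^2+\big(\|B_nf\|^2-\|W_nB_nf\|^2\big).
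 \end{equation}
 The right side is nonnegative since $W_n$ is a contraction, so $g_n\in\CC$.
 By Lemma \ref{short}, $W_n^*Tf\to0$, and hence $B_nf\to Df$. Consequently
 $\|W_nB_nf-W_nDf\|\to0$, while $\|W_nDf\|\to\|Df\|$. So both $\|B_nf\|$ and
 $\|W_nB_nf\|$ tend to $\|Df\|$, and the right side of (\ref{key}) tends
 to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
 By Lemma \ref{basic}(ii), $\CC$ is a complete metric space, and it is
 nonempty. Let $(f_j)$ be dense in the unit sphere of $\LG$. For $j,k\ge1$
 the set
 \[ O_{j,k}=\{g\in\CC:\ \|V_gf_j\|>1-1/k\} \]
 is open in $\CC$ by Lemma \ref{basic}(ii), and dense in $\CC$ by Lemma
 \ref{perturb}. By Baire's theorem, $\bigcap_{j,k}O_{j,k}$ is a dense
 $G_\delta$ subset of $\CC$. A vector $g$ lies in this intersection if and
 only if $V_g$ is a contraction with $\|V_gf_j\|=1$ for all $j$, that is, if
 and only if $V_g$ is an isometry.
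\end{proof}

We also recover the statement on norms in \cite{Fu1}.

\begin{cor}
 The norms of the admissible vectors for $\lambda_G$ have infimum $0$ and
 supremum $\infty$.
\end{cor}

\begin{proof}
 Let $g$ be admissible and $a\in G$. The vector
 $\Delta(a)^{1/2}\lambda_G(a)g$ has the coefficient operator $\rho_G(a)V_g$,
 so it is admissible. Its norm is $\Delta(a)^{1/2}\|g\|$.
\end{proof}

\section{Concluding remarks}

Apart from the basic properties of Haar measure, the proof uses Fatou's
lemma, the square root of a bounded positive operator, and Baire's theorem.
The regular representation is never decomposed, which is why its type is
irrelevant. In particular, Theorem \ref{main} covers the groups whose
regular representation has a type III part; see \cite{Su} for these. On the
other hand, the argument gives no closed formula for an admissible vector,
whereas in the type I case \cite{Fu1} describes one through its Plancherel
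transform.

Second countability can be weakened to first countability, which is all that
Lemma \ref{short} requires. Indeed, for $g\in\CC$ the vectors $f$ with
$\|V_gf\|=\|f\|$ form the closed left invariant subspace
$\ker(I-V_g^*V_g)$. In the final step it is therefore enough that the left
translates of the unit vectors $f_j$ span a dense subspace. The choice
$f_j=w_j/\|w_j\|$ has this property: if $f$ is orthogonal to all their
translates, then $W_jf=0$ for all $j$, and $\|f\|=\lim\|W_jf\|=0$.

\section{Acknowledgements}

Several ideas are borrowed. The projection argument for Corollary
\ref{subrep} is F\"uhr's \cite{Fu1}. Shortening a vector by a translation, as
in Lemma \ref{short}, is the counterpart on the group of the shifting
argument at the end of his proof. Completing a contraction by its defect
operator $D$ goes back to Halmos \cite{Ha}. The category argument is modelled
on Eisner's theorem that a typical Hilbert space contraction is unitary in
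the weak operator topology \cite{Ei}. None of these results is invoked in the
proofs above.

\end{document}
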